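\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\eqdef}{\coloneqq}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\psh}{\widehat{\mathcal{A}}}
\newcommand{\atom}{{\odot}}
\newcommand{\pt}{\mathbf{1}}
\newcommand{\arr}{\vec{I}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Cy}{\mathsf{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bd}{\partial}
\newcommand{\pp}{\mathbin{\hat{\otimes}}}
\newcommand{\clset}[1]{\mathrm{cl}\{#1\}}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
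\DeclareMathOperator*{\hocolim}{hocolim}

\newtheoremstyle{res}{\topsep}{\topsep}{\itshape}{0pt}{\sffamily\bfseries}{ ---}{5pt}{}
\newtheoremstyle{para}{\topsep}{\topsep}{}{0pt}{\sffamily\bfseries}{}{5pt}{\thmnumber{#2}\thmnote{\normalfont\ \ {\sffamily(#3)}.}}
\newtheoremstyle{aside}{\topsep}{\topsep}{}{0pt}{\sffamily\itshape}{ ---}{5pt}{}
\theoremstyle{res}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{para}
\newtheorem{dfn}[thm]{}
\theoremstyle{aside}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}
\setlist{itemsep=0pt,topsep=1ex}

\title{Diagrammatic sets with arbitrary maps,\\ and a criterion for horn-filling models of homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chanavat and Hadzihasanovic proved that presheaves on atoms and \emph{cartesian} maps model homotopy types, with boundaries and horns as generating cofibrations and acyclic cofibrations.
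We remove the restriction to cartesian maps, keeping both Quillen equivalences with simplicial sets and the compatibility with the Gray product, and we reduce the set of horns.
This solves, in its original form, a problem posed by Hadzihasanovic in 2020.
The result follows from a general criterion: on any category of shapes with faces, boundaries and horns generate a model structure if and only if they admit a compatible cylinder, and this model structure then necessarily presents homotopy types.
We show that being a test category is strictly weaker than this condition.
We also show that, contrary to an earlier claim, atoms and cartesian maps do not form a strict test category.
\end{abstract}

\section*{Introduction}

Simplicial sets owe much of their usefulness to two separate facts: they model all homotopy types, and their fibrations can be recognised by filling horns.
For other categories of shapes, the first fact is well understood, thanks to the theory of test categories of Grothendieck and Cisinski \cite{Cis06}.
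The second is more delicate.
The standard tool for it, \cite[Corollaire 8.2.19]{Cis06}, applies to regular Eilenberg--Zilber categories, in which every degeneracy has a section and is determined by its sections.

This hypothesis is a real constraint for the shapes of higher-categorical pasting diagrams.
Kapranov and Voevodsky \cite{KV91} proposed to model spaces by presheaves on such shapes, called \emph{diagrammatic sets}, and Hadzihasanovic \cite{Had20} rebuilt their proposal on the class of \emph{atoms}.
The natural maps of atoms include surjections with no section, the simplest of which turns a triangle into a bigon by contracting an edge.
A weak form of the homotopy hypothesis was proved in \cite{Had20} for \emph{Kan diagrammatic sets}, those in which horns have fillers.
The introduction of that article asks for a model structure which has them as its fibrant objects and is Quillen equivalent to spaces.

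Chanavat and Hadzihasanovic \cite{CH24a} obtained such a model structure after changing the shape category.
They kept only the \emph{cartesian} maps, which form an Eilenberg--Zilber category $\atom$.
Their main theorem gives a model structure on presheaves over $\atom$ that is generated by boundaries and horns, is monoidal for the Gray product, and is related to simplicial sets by a left and a right Quillen equivalence.
In \cite[Section 5]{CH24b} they showed that it is enough to use \emph{atomic} horns, which omit a single face of codimension one.
Outside the Eilenberg--Zilber setting, the closest results that we know are those of Isaacson \cite{Isa11} and Doherty \cite[Theorem 4.7, Proposition 4.11]{Doh24}, who transfer the boundaries and open boxes of ordinary cubical sets to cube categories with more maps.

We show that the restriction to cartesian maps is unnecessary.
By a \emph{category of atoms} we mean any category whose objects are atoms and whose morphisms are functions that preserve order and vertices, provided that it has a terminal point and is closed under faces and cylinders (\S\ref{dfn:atoms}).
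Examples are $\atom$, the category of atoms and all maps in the sense of \cite{Had24}, and the shape categories of \cite{Had20}.

\begin{thm*}
Let $\A$ be any category of atoms.
Presheaves on $\A$ carry a proper, cofibrantly generated model structure in which
\begin{itemize}
\item the boundary inclusions generate the cofibrations, and
\item the atomic horns generate the acyclic cofibrations; for an atom that is not a cylinder, one arbitrarily chosen horn is enough.
\end{itemize}
Subdivision is a left Quillen equivalence to simplicial sets.
If $\A$ contains the simplex category, then restriction to simplices is a right Quillen equivalence.
If $\A$ is closed under Gray products, then the model structure is monoidal, and the derived Gray product is the product of homotopy types.

\noindent Furthermore, $\A$ is a test category, and the same weak equivalences belong to a model structure whose cofibrations are all the monomorphisms.
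\end{thm*}

\noindent For $\A = \atom$ the two model structures coincide, and we recover the main theorem of \cite{CH24a} with fewer horns.
The proof uses very little about atoms.
We define a \emph{shape category} by asking only that its objects have finite posets of faces and that its morphisms respect vertices, and we determine exactly when the conclusion holds.

\begin{thm*}
Let $\A$ be a shape category and $J$ an ample set of horns (\S\ref{dfn:cellular}).
The boundary inclusions and $J$ generate a model structure if and only if there is a $J$-cylinder (\S\ref{dfn:cylinder}).
When they do, $\A$ is a test category, the model structure has the weak equivalences of the test model structure, and subdivision is a Quillen equivalence with simplicial sets.
\end{thm*}

\noindent The idea of working over a base and writing a presheaf as the homotopy colimit of its cells is taken from Cisinski's theory of regular localisers \cite{Cis06}.
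It is also known that a cylinder gives rise to a \emph{weak} model structure \cite{Hen20}.
The additional work here consists in controlling presheaves that are not cofibrant, and fibrations whose base is neither fibrant nor cofibrant, with no hypothesis on degeneracies.

Three natural strengthenings turn out to be false.
Once a degeneracy has no section, the two model structures cannot be merged into one.
A shape category can be a test category without its boundaries and horns generating a model structure.
Finally, the Gray product cannot in general be replaced by the cartesian product: if $P$ is a pentagon, then the presheaf $P \times P$ on $\atom$ has a $2$-sphere as a wedge summand.
Hence $\atom$ is not a strict test category.
This corrects \cite[Proposition 3.26, Corollary 3.27]{CH24a}, and does not affect the main theorem of that article.

\subsection*{Structure of the article}

Section \ref{sec:shapes} introduces shape categories, horns and cylinders, and builds spaces of sections out of a cylinder.
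Section \ref{sec:model} proves the criterion (Theorem \ref{thm:criterion}), followed by the comparison results and the monoidal case (Theorem \ref{thm:monoidal}).
Section \ref{sec:atoms} applies these to atoms (Theorem \ref{thm:atoms}) and gives the three counterexamples (Propositions \ref{prop:monos}, \ref{prop:test} and \ref{prop:notstrict}).

\subsection*{Notation and prerequisites}

We write $\psh$ for the category of presheaves on a small category $\A$, and treat objects of $\A$ as representable presheaves.
The left and right lifting classes of $S$ are $l(S)$ and $r(S)$.
Two sets $I, J$ \emph{generate} a model structure if its cofibrations are $l(r(I))$ and its acyclic cofibrations are $l(r(J))$.
A category or poset is \emph{contractible}, and a functor is a \emph{weak equivalence}, if its nerve is weakly contractible or a weak equivalence, respectively.
A subset of a poset is \emph{closed} if it is a lower set, and $\clset{x}$ is the set of elements $y \le x$.

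For a presheaf $X$, let $|X| \eqdef N(\A/X)$ be the nerve of its category of elements.
A morphism $f$ is an \emph{$\infty$-equivalence} if $|f|$ is a weak equivalence.
The functor $|-|$ preserves colimits and monomorphisms, so monic $\infty$-equivalences are stable under pushouts, transfinite composition and retracts.
We use the following standard results.

\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{p:test}
Suppose that $\A$ has a terminal object.
Then $\A$ is a test category if and only if every morphism with the right lifting property against all monomorphisms is an $\infty$-equivalence.
In that case, the monomorphisms and the $\infty$-equivalences are the cofibrations and weak equivalences of a proper model structure, the \emph{Cisinski model structure}, and $|-|$ induces an equivalence of homotopy categories.
A test category is \emph{strict} if and only if $|U \times V|$ is contractible for all objects $U, V$.
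See \cite[Sections 4.1--4.3]{Cis06}.
\item\label{p:cubes}
The boundary inclusions and the open boxes generate a model structure on cubical sets with faces and degeneracies only \cite[Th\'eor\`eme 8.4.38]{Cis06}.
\item\label{p:thma}
A Grothendieck fibration or opfibration with contractible fibres is a weak equivalence \cite[Section 1]{Qui73}.
\item\label{p:holim}
Let $D\colon \mathcal{C}^\op \to \sSet$ be a diagram of Kan complexes and $u\colon \B \to \mathcal{C}$ a functor.
The restriction $\holim D \to \holim Du^\op$ is a weak equivalence if $u$ is a right adjoint \cite[XI.9.2]{BK72}.
It is also a weak equivalence if $u$ is a weak equivalence and $D$ sends all morphisms to weak equivalences, since $D$ then factors through the $\infty$-groupoid of $\mathcal{C}$; see \cite[Corollary 4.1.2.6, Theorem 4.2.4.1]{Lur09}.
\end{enumerate}
Atoms appear only in Section \ref{sec:atoms}, where we follow the conventions of \cite{CH24a, Had24}.

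\section{Shape categories} \label{sec:shapes}

\subsection{Boundaries and horns}

\begin{dfn}[Shape category] \label{dfn:shape}
A \emph{shape category} is a small category $\A$ with a terminal object $\pt$ and a functor $\F\colon \A \to \Pos$ satisfying the following conditions, where we write $f(x)$ for $(\F f)(x)$.
\begin{enumerate}[label=(SC\arabic*),leftmargin=*]
\item Each poset $\F U$ is finite and has a greatest element $\top$.
\item\label{sc:face} For each $x \in \F U$ there is a morphism $\iota_x\colon U_x \to U$, the \emph{face at $x$}, such that $\F\iota_x$ is an isomorphism onto $\clset{x}$, and every $f\colon V \to U$ with $f(\top) \le x$ factors uniquely through $\iota_x$.
\item\label{sc:point} Up to isomorphism over $U$, the morphisms $\pt \to U$ are exactly the faces at the minimal elements of $\F U$.
\end{enumerate}
The objects of $\A$ are called \emph{shapes}.
\end{dfn}

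\begin{rmk}
The simplex category $\Delta$ is a shape category, with $\F[n]$ the poset of non-empty subsets of $[n]$.
In general, $\F$ need not be faithful, shapes may have automorphisms, and a morphism that preserves $\top$ need not have a section.
\end{rmk}

\begin{dfn}[Boundary and horn]
For a closed subset $K \subseteq \F U$, let $U_K \subseteq U$ be the subpresheaf of those $f\colon V \to U$ with $f(\top) \in K$.
The assignment $K \mapsto U_K$ preserves unions and intersections.
Taking $K = \F U \setminus \{\top\}$ gives the \emph{boundary inclusion} $\bd_U\colon \bd U \incl U$.
A \emph{horn} of $U$ is an inclusion $U_K \incl U$ where $K$ is a contractible, proper closed subset.
\end{dfn}

\begin{lem} \label{lem:closed}
Let $K \subseteq \F U$ be closed.
Then
\begin{enumerate}
\item the functor $\A/U_K \to K$, $f \mapsto f(\top)$, has the right adjoint $x \mapsto \iota_x$,
\item $U_K \cong \colim_{x \in K} U_x$, and $|U_K| \to NK$ is a weak equivalence,
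\item if $x$ is maximal in $K$, then $U_{K \setminus \{x\}} \incl U_K$ is a pushout of $\bd_{U_x}$.
\end{enumerate}
\end{lem}
\begin{proof}
The first point restates \ref{sc:face}.
The second follows because right adjoints are final, and adjoint functors are weak equivalences.
For the third, $\iota_x$ identifies $U_x$ with $U_{\clset{x}}$.
The union of this subpresheaf with $U_{K \setminus \{x\}}$ is $U_K$, and their intersection is $\bd U_x$.
\end{proof}

\begin{dfn}[Cellular and anodyne morphisms] \label{dfn:cellular}
Let $I$ be the set of boundary inclusions.
A morphism is \emph{cellular} if it is in $l(r(I))$, and a presheaf $X$ is cellular if $\varnothing \to X$ is.
Given a set $J$ of horns, the morphisms in $l(r(J))$ are \emph{$J$-anodyne}, and those in $r(J)$ are \emph{$J$-fibrations}.
We say that $J$ is \emph{ample} if, for each shape $U$, every connected component of $\F U \setminus \{\top\}$ contains some $K$ such that $U_K \incl U$ is in $J$.
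\end{dfn}

\noindent The set of all horns is ample, because a minimal element other than $\top$ is by itself a horn.
So is the usual set of horns of simplices.
By Lemma \ref{lem:closed}, all the presheaves $U_K$ are cellular, and every horn is a cellular $\infty$-equivalence.
Therefore every $J$-anodyne morphism is a cellular $\infty$-equivalence.

\begin{lem} \label{lem:induction}
Let $Z$ be a presheaf, let $\mathcal{M}$ be a model category, and let $G, G'\colon \psh/Z \to \mathcal{M}$ preserve colimits and send cellular morphisms to cofibrations.
If a natural transformation $G \to G'$ is a weak equivalence at all representables over $Z$, then it is a weak equivalence at all cellular presheaves over $Z$.
\end{lem}
\begin{proof}
It is a weak equivalence at each $U_K \to Z$, by induction on the cardinality of $K$, using the last point of Lemma \ref{lem:closed} and the gluing lemma \cite[Lemma 5.2.6]{Hov99}.
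This includes all boundaries.
A cellular presheaf is a retract of a transfinite composite of pushouts of boundary inclusions, so we conclude by transfinite induction.
Successor steps use the gluing lemma, and limit steps use the homotopy invariance of colimits of continuous chains of cofibrations between cofibrant objects.
\end{proof}

\subsection{Cylinders and spaces of sections}

Given a natural transformation $\beta\colon G \to G'$ of endofunctors of $\psh$ and a morphism $f\colon X \to Y$, we write $\beta \pp f$ for the pushout-product $GY \amalg_{GX} G'X \to G'Y$.

\begin{dfn}[$J$-cylinder] \label{dfn:cylinder}
Let $J$ be a set of horns.
A \emph{$J$-cylinder} is a colimit-preserving endofunctor $\Cy$ of $\psh$, together with a factorisation
\[
\Id \amalg \Id \xrightarrow{\;e = (e^-, e^+)\;} \Cy \xrightarrow{\;\sigma\;} \Id
\]
of the codiagonal, such that
\begin{enumerate}[label=(CY\arabic*),leftmargin=*]
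\item\label{cy1} $e \pp \bd_U$ is cellular for each shape $U$,
\item\label{cy2} $e^\alpha \pp \bd_U$ is $J$-anodyne for each shape $U$ and $\alpha \in \{-,+\}$,
\item\label{cy3} $e \pp \lambda$ is $J$-anodyne for each $\lambda \in J$.
\end{enumerate}
\end{dfn}

\begin{lem} \label{lem:action}
If there is a $J$-cylinder, then there is a functor $\sSet \times \psh \to \psh$, written $(S, X) \mapsto S \cdot X$, such that
\begin{enumerate}
\item it preserves colimits in each variable, and $\Delta^0 \cdot X \cong X$ naturally,
\item the pushout-product of a monomorphism $k$ of simplicial sets with a cellular morphism $i$ is cellular, and it is $J$-anodyne if $k$ is a weak equivalence or $i$ is $J$-anodyne.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\Cy$ has a right adjoint, the usual transposition of lifting problems extends \ref{cy1} and \ref{cy2} to all cellular morphisms, and \ref{cy3} to all $J$-anodyne morphisms.

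The cube category is the free strict monoidal category on an object equipped with two morphisms from the unit and a common retraction.
Hence $\square^n \mapsto \Cy^n$ defines a monoidal functor, which extends along colimits to an action $(A, X) \mapsto A * X$ of cubical sets on $\psh$.
The pushout-product of $\bd\square^n \incl \square^n$ with a cellular morphism $i$ is
\[
e \pp (e \pp (\cdots (e \pp i))),
\]
with $n$ occurrences of $e$.
This is cellular, and it is $J$-anodyne if $i$ is.
For an open box, one occurrence of $e$ is replaced by $e^\alpha$.
The result is then $J$-anodyne: we apply \ref{cy1} to the inner occurrences, \ref{cy2} once, and \ref{cy3} to the outer occurrences.
By \ref{p:cubes}, the statement holds for cubical sets in place of simplicial sets.

A cosimplicial frame on $\square^0$ determines a left Quillen functor $Q$ from simplicial to cubical sets with $Q\Delta^0 \cong \square^0$ \cite[Sections 5.2, 5.4]{Hov99}.
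We let $S \cdot X \eqdef QS * X$.
\end{proof}

\begin{dfn}[Space of sections]
Fix a functor as in Lemma \ref{lem:action} and a morphism $p\colon Y \to Z$.
For $X$ over $Z$, we regard $S \cdot X$ as lying over $Z$ through the projection $S \cdot X \to \Delta^0 \cdot X \cong X$.
The \emph{space of sections of $p$ over $X$} is the simplicial set
\[
M_p(X)\colon [n] \mapsto \mathrm{Hom}_{\psh/Z}(\Delta^n \cdot X, Y).
\]
Its vertices are the morphisms $X \to Y$ over $Z$.
\end{dfn}

\begin{cor} \label{cor:sections}
The functor $M_p$ sends colimits to limits.
If $p$ is a $J$-fibration, it sends cellular morphisms to Kan fibrations and $J$-anodyne morphisms to acyclic Kan fibrations.
If $p \in r(I)$, it sends all cellular morphisms to acyclic Kan fibrations.
\end{cor}
\begin{proof}
Morphisms $S \to M_p(X)$ correspond to morphisms $S \cdot X \to Y$ over $Z$, so this is the transpose of Lemma \ref{lem:action}.
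\end{proof}

\section{The Kan model structure} \label{sec:model}

\subsection{Existence}

Until Theorem \ref{thm:criterion}, we fix a shape category $\A$, an ample set $J$ of horns, and a $J$-cylinder.
We will show that $r(I)$ consists exactly of the $J$-fibrations that are $\infty$-equivalences.
A morphism in $r(I)$ need not have a section when its codomain is not cellular, so we use the spaces of its sections over individual cells instead.

\begin{prop} \label{prop:trivial}
Every morphism $p\colon Y \to Z$ in $r(I)$ is an $\infty$-equivalence.
\end{prop}
\begin{proof}
Let $\E$ be the category of elements of the presheaf $([n], U \to Z) \mapsto M_p(U)_n$ on $\Delta \times \A/Z$.
Its objects are triples $(n, z, h)$, where $z\colon U \to Z$ is a cell and $h\colon \Delta^n \cdot U \to Y$ is a morphism over $Z$.
The projection $q\colon \E \to \A/Z$ is a Grothendieck fibration.
Its fibre over $z$ is the category of simplices of $M_p(U)$, which is contractible by Corollary \ref{cor:sections}, since $U$ is cellular.

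Let $\pi\colon \E' \to \E$ be the opfibration associated with the functor $(n, z, h) \mapsto \A/(\Delta^n \cdot U)$.
An object of $\E'$ is a quadruple $(n, z, h, v)$ with $v\colon V \to \Delta^n \cdot U$ a cell.
A vertex of $\Delta^n$ induces a $J$-anodyne morphism $U \to \Delta^n \cdot U$, so the fibres of $\pi$ are also contractible.
By \ref{p:thma}, $q\pi$ is a weak equivalence.

Now consider the functors
\[
\rho\colon \E' \to \A/Y, \quad (n,z,h,v) \mapsto hv,
\qquad
s\colon \A/Y \to \E', \quad y \mapsto (0, py, y, \id).
\]
We have $\rho s = \Id$.
The composites $V \xrightarrow{v} \Delta^n \cdot U \to U$ form a natural transformation from $(\A/p)\rho$ to $q\pi$, so $(\A/p)\rho$ is a weak equivalence.
Thus $\rho$ has both a left and a right inverse in the homotopy category.
It follows that $\rho$ is a weak equivalence, and so is $\A/p$.
\end{proof}

\begin{lem} \label{lem:holim}
Let $p\colon Y \to Z$ be a $J$-fibration and $X$ a cellular presheaf over $Z$.
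Then the canonical morphism
\[
M_p(X) \longrightarrow H(X) \eqdef \holim_{(U \to X) \in (\A/X)^\op} M_p(U)
\]
is a weak equivalence.
\end{lem}
\begin{proof}
We take $H(X)$ to be the totalisation of the cosimplicial replacement \cite[XI.5]{BK72}, whose $k$-th term is
\[
\prod_{U_0 \to \dots \to U_k \to X} M_p(U_0).
\]
The index set is $|X|_k$, which preserves colimits in $X$, so $H$ sends colimits to limits.

Let $X \incl X'$ be a monomorphism over $Z$.
The $k$-th relative matching map of the induced morphism of cosimplicial replacements is the projection that forgets the factors indexed by non-degenerate $k$-simplices of $|X'|$ outside $|X|$.
These factors are Kan complexes by Corollary \ref{cor:sections}.
So we have a Reedy fibration, and $H(X') \to H(X)$ is a Kan fibration.

If $X$ is representable, then $\A/X$ has a terminal object, whose inclusion is a right adjoint, and the statement follows from \ref{p:holim}.
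We conclude by Lemma \ref{lem:induction} with $\mathcal{M} = \sSet^\op$.
\end{proof}

\begin{lem} \label{lem:constant}
Let $p\colon Y \to Z$ be a $J$-fibration.
Then $M_p$ sends every morphism of $\A/Z$ to a weak equivalence.
\end{lem}
\begin{proof}
We first treat the faces $\iota_x\colon U_x \to U$, for all cells $U \to Z$, by induction on the cardinality of $\F U$.
We may assume $x \neq \top$.
Since $J$ is ample, it contains a horn $U_K \incl U$ with $K$ in the same component of $\F U \setminus \{\top\}$ as $x$.
By the inductive hypothesis, $M_p(U_{y'}) \to M_p(U_y)$ is a weak equivalence whenever $y \le y' < \top$.

For $y \in K$, the morphism $M_p(\iota_y)$ factors as
\[
M_p(U) \to M_p(U_K) \to H(U_K) \to \holim_{y' \in K^\op} M_p(U_{y'}) \to M_p(U_y).
\]
The first two arrows are weak equivalences by Corollary \ref{cor:sections} and Lemma \ref{lem:holim}.
The third is one by Lemma \ref{lem:closed} and the first part of \ref{p:holim}.
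The fourth is one by the second part of \ref{p:holim}, because $K$ is contractible.
Applying 2-out-of-3 along a zig-zag from $y$ to $x$ in $\F U \setminus \{\top\}$, we find that $M_p(\iota_x)$ is a weak equivalence.

Now let $g\colon V \to U$ be any morphism of $\A/Z$.
By \ref{sc:point} there is a morphism $v\colon \pt \to V$, and both $v$ and $gv$ are faces.
So $M_p(g)$ is a weak equivalence by 2-out-of-3.
\end{proof}

\begin{prop} \label{prop:converse}
A $J$-fibration $p\colon Y \to Z$ that is an $\infty$-equivalence belongs to $r(I)$.
\end{prop}
\begin{proof}
Consider a lifting problem of $\bd_U$ against $p$.
By the small object argument, choose factorisations
\[
\bd U \to Y' \to Y, \qquad Y' \amalg_{\bd U} U \to Z' \to Z,
\]
each into a cellular morphism followed by a morphism in $r(I)$.
The induced $i\colon Y' \to Z'$ is a cellular morphism between cellular presheaves over $Z$.
By Proposition \ref{prop:trivial} and 2-out-of-3, it is an $\infty$-equivalence.

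By Lemma \ref{lem:constant} and the second part of \ref{p:holim}, $H(i)$ is a weak equivalence.
By Lemma \ref{lem:holim}, so is $M_p(i)$.
As it is also a Kan fibration, it is surjective on vertices.
Hence $Y' \to Y$ extends to a morphism $Z' \to Y$ over $Z$, whose restriction to $U$ solves the lifting problem.
\end{proof}

\begin{thm} \label{thm:criterion}
Let $\A$ be a shape category and $J$ an ample set of horns.
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $I$ and $J$ generate a model structure on $\psh$;
\item there exists a $J$-cylinder;
\item $I$ and $J$ generate a model structure on $\psh$ whose weak equivalences are the $\infty$-equivalences.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (b).
The $\infty$-equivalences satisfy 2-out-of-3 and are closed under retracts, and $J$-anodyne morphisms are cellular $\infty$-equivalences.
By Propositions \ref{prop:trivial} and \ref{prop:converse}, $r(I)$ is the class of $J$-fibrations that are $\infty$-equivalences.
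Since all presheaves are small, these are the hypotheses of the recognition theorem \cite[Theorem 2.1.19]{Hov99}, which gives (c).
Clearly (c) implies (a).

Assume (a), and for the rest of the proof let weak equivalences be those of the given model structure.
The category of colimit-preserving endofunctors of $\psh$ is equivalent to the functor category $[\A, \psh]$.
For shapes $V, W$, it contains the natural transformation $\beta_{V,W}$ with components
\[
\coprod_{X(V)} \bd W \incl \coprod_{X(V)} W.
\]
The small object argument for the $\beta_{V,W}$ factors the codiagonal as $e\colon \Id \amalg \Id \to \Cy$ followed by $\sigma\colon \Cy \to \Id$.
By the Yoneda lemma, the component of $\sigma$ at each shape is in $r(I)$, so it is a weak equivalence.

If $m\colon X \incl Y$ is a monomorphism, then $\beta_{V,W} \pp m$ is a pushout of a coproduct of copies of $\bd_W$, indexed by $Y(V) \setminus X(V)$.
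Since $e$ is a transfinite composite of pushouts of coproducts of the $\beta_{V,W}$, the morphism $e \pp m$ is cellular.
This proves \ref{cy1}.
Moreover, $\Cy m$ is a pushout of $m \amalg m$ followed by $e \pp m$, so $\Cy$ preserves cellular morphisms.
By Lemma \ref{lem:induction}, $\sigma_X$ is a weak equivalence for all cellular $X$.
For such $X$, it follows that $e^\alpha_X\colon X \to X \amalg X \to \Cy X$ is an acyclic cofibration.

The morphism $e^\alpha \pp \bd_U$ is a pushout of $\bd_U$ followed by $e \pp \bd_U$, so it is cellular.
Precomposing it with a pushout of $e^\alpha_{\bd U}$ gives $e^\alpha_U$, so it is a weak equivalence.
This proves \ref{cy2}.
Finally, let $\lambda \in J$.
By naturality of $\sigma$, the morphism $\Cy\lambda$ is a weak equivalence.
It is a pushout of the acyclic cofibration $\lambda \amalg \lambda$ followed by the cellular morphism $e \pp \lambda$, so the latter is a weak equivalence.
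This proves \ref{cy3}.
\end{proof}

\begin{dfn}[Kan model structure]
A shape category is \emph{Kan} if it satisfies the conditions of Theorem \ref{thm:criterion} for some ample $J$.
By (c), the resulting model structure does not depend on $J$, and every horn is an acyclic cofibration in it.
We call it the \emph{Kan model structure}.
\end{dfn}

\begin{cor} \label{cor:test}
A Kan shape category is a test category.
Its Kan model structure is proper, and the identity is a left Quillen equivalence from it to the Cisinski model structure.
\end{cor}
\begin{proof}
The first claim follows from Proposition \ref{prop:trivial} and \ref{p:test}.
The two model structures have the same weak equivalences, and cellular morphisms are monomorphisms, which gives the Quillen equivalence.
Properness depends only on the class of weak equivalences \cite[Section 2]{Rez02}, so it also follows from \ref{p:test}.
\end{proof}

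\subsection{Comparison functors and products}

\begin{dfn}[Subdivision]
For a shape category $\A$, we let $\Sd\colon \psh \to \sSet$ be the colimit-preserving extension of $U \mapsto N\F U$.
\end{dfn}

\begin{prop} \label{prop:sd}
If $\A$ is Kan, then $\Sd$ is a left Quillen equivalence from the Kan model structure to the classical model structure on $\sSet$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:closed}, $\Sd U_K \cong \colim_{x \in K} N\clset{x} \cong NK$.
So $\Sd$ takes boundary inclusions to monomorphisms and horns to monic weak equivalences, and is left Quillen.
The functors $\A/U \to \F U$ of Lemma \ref{lem:closed} are natural in $U$, so they extend along colimits to a natural transformation $|X| \to \Sd X$.
By Lemma \ref{lem:induction}, this is a weak equivalence for cellular $X$.
The derived functor of $\Sd$ is therefore isomorphic to the functor induced by $|-|$, which is an equivalence by Corollary \ref{cor:test} and \ref{p:test}.
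\end{proof}

\begin{dfn}[Morphism of shape categories] \label{dfn:morphism}
A \emph{morphism of shape categories} is a functor $u\colon \B \to \A$ with a natural isomorphism $\F u \cong \F$, under which $u$ sends the face at each $x$ to the face at $x$.
By Lemma \ref{lem:closed}, its left Kan extension $u_!$ satisfies $u_!(U_K) \cong (uU)_K$.
\end{dfn}

\begin{cor} \label{cor:restriction}
Let $u\colon \B \to \A$ be a morphism between Kan shape categories.
Then restriction along $u$ is a right Quillen equivalence between the Kan model structures.
This applies in particular to $\B = \Delta$, whose Kan model structure is the classical one.
\end{cor}
\begin{proof}
The functor $u_!$ preserves boundary inclusions and horns, so it is left Quillen.
We have $\Sd u_! \cong \Sd$, since this holds on representables.
Now apply Proposition \ref{prop:sd} and 2-out-of-3 for Quillen equivalences.
\end{proof}

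\begin{dfn}[Monoidal shape category]
A shape category is \emph{monoidal} if it has a monoidal structure with unit $\pt$ such that the projections induce isomorphisms $\F(U \otimes V) \cong \F U \times \F V$, and $\iota_x \otimes \iota_y$ is the face at $(x,y)$.
We extend $\otimes$ to presheaves by Day convolution.
An \emph{interval} is a shape whose poset of faces is $0^- < 1 > 0^+$.
\end{dfn}

\begin{lem} \label{lem:producthorn}
Let $P, Q$ be posets with greatest elements, and let $K \subsetneq P$ and $L \subsetneq Q$ be closed.
If $K$ or $L$ is contractible, then $(K \times Q) \cup (P \times L)$ is a contractible, proper closed subset of $P \times Q$.
\end{lem}
\begin{proof}
The union is closed and omits the greatest element.
Suppose that $L$ is contractible; the other case is symmetric.
The nerve of the union is obtained from the contractible $N(P \times L)$ by a pushout along the monic weak equivalence $N(K \times L) \incl N(K \times Q)$.
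\end{proof}

\begin{thm} \label{thm:monoidal}
A monoidal shape category with an interval is Kan.
Its Kan model structure is monoidal, and the derived functor of $\otimes$ is the product in the homotopy category.
\end{thm}
\begin{proof}
By Lemma \ref{lem:closed}, $U_K \otimes V_L \cong (U \otimes V)_{K \times L}$.
So the pushout-product of $U_K \incl U$ and $V_L \incl V$ is the inclusion determined by the closed subset $(K \times \F V) \cup (\F U \times L)$.
For two boundary inclusions, this is a boundary inclusion.
For a boundary inclusion and a horn, in either order, it is a horn by Lemma \ref{lem:producthorn}.

The boundary of an interval is $\pt \amalg \pt$, and both of its endpoints are horns.
Hence tensoring with the interval is a $J$-cylinder for the set $J$ of all horns, and Theorem \ref{thm:criterion} applies.
The computation above is the pushout-product axiom on generators, and the unit is cofibrant, so the model structure is monoidal.

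The projections induce a morphism $\Sd(X \otimes Y) \to \Sd X \times \Sd Y$.
It is invertible on representables, hence for all $X, Y$, since both sides preserve colimits in each variable.
The last claim now follows from Proposition \ref{prop:sd}.
\end{proof}

\section{Diagrammatic sets} \label{sec:atoms}

\subsection{Categories of atoms}

We recall what we need from \cite{Had24} and \cite{CH24a}.
An atom is the face poset of a regular CW-ball with a greatest cell, equipped with orientation data that determine input and output boundaries $\bd^-_n x$ and $\bd^+_n x$ for each element $x$.
Atoms have no non-trivial orientation-preserving automorphisms, and we identify isomorphic atoms.
The closure of an element of an atom is an atom.
The Gray product $U \otimes V$ of atoms is an atom, with underlying poset $U \times V$.
The only atoms of dimension $0$ and $1$ are the point $\pt$ and the arrow $\arr = \{0^- < 1 > 0^+\}$.
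We call atoms of the form $\arr \otimes U$ \emph{cylinders}, and elements of dimension $0$ \emph{vertices}.

\begin{dfn}[Category of atoms] \label{dfn:atoms}
A \emph{category of atoms} is a category $\A$ whose objects are atoms and whose morphisms are order-preserving functions sending vertices to vertices, such that
\begin{enumerate}
\item $\A$ contains $\pt$, and the function $U \to \pt$ for each of its objects $U$;
\item if $U$ is in $\A$ and $x \in U$, then $\A$ contains the inclusion $\clset{x} \incl U$, and the corestriction to $\clset{x}$ of each of its morphisms whose image lies in $\clset{x}$;
\item if $f\colon V \to U$ is in $\A$, then so are $\id \times f\colon \arr \otimes V \to \arr \otimes U$ and the projection $\arr \otimes U \to U$.
\end{enumerate}
By the first two conditions, $\A$ is a shape category, with $\F$ the underlying poset functor.
\end{dfn}

\begin{dfn}[Four categories of atoms]
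There is a chain of categories of atoms
\[
\atom \subseteq \atom_{\downarrow} \subseteq \atom_{\bd} \subseteq \atom_{0},
\]
each having all atoms as objects.
Their morphisms are as follows.
\begin{itemize}
\item In $\atom_0$, all order-preserving functions that send vertices to vertices.
\item In $\atom_\bd$, the functions with $f(\bd^\alpha_n x) = \bd^\alpha_n f(x)$ for all $x, n, \alpha$.
These are the maps of \cite{Had20}.
They are closed, order-preserving, and do not increase dimension.
\item In $\atom_\downarrow$, those which are moreover \emph{final} on each $\bd^\alpha_n x$: two of its elements with the same image $y$ are joined in $\bd^\alpha_n x$ by a zig-zag of elements whose images are $\geq y$.
These are the maps of \cite[Section 6.2]{Had24}.
\item In $\atom$, those which are moreover \emph{cartesian}, that is, Grothendieck fibrations of posets.
\end{itemize}
All four contain $\Delta$, since $\atom$ does \cite[Section 1.2]{CH24a}.
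All four are closed under Gray products.
For $\atom$ and $\atom_\downarrow$, see \cite[Corollary 1.21]{CH24a} and \cite[Proposition 7.2.19]{Had24}.
For $\atom_\bd$, this follows from the formula $\bd^\alpha_n (x,y) = \bigcup_{k=0}^n \bd^\alpha_k x \times \bd_{n-k}^{(-)^k\alpha} y$ of \cite[Section 7.2]{Had24}, and for $\atom_0$ it is evident.
\end{dfn}

\begin{dfn}[Atomic horn]
If $x$ has codimension one in an atom $U$, the \emph{atomic horn omitting $x$} is given by the closed subset $U \setminus \{\top, x\}$.
Its nerve is a deformation retract of a punctured sphere, so this is a horn in our sense.
The horns $\Lambda^V_U$ of \cite[\S 3.15]{CH24a}, which include the atomic ones, are also horns in our sense by \cite[Lemma 3.21]{CH24a}.
\end{dfn}

\begin{thm} \label{thm:atoms}
Every category of atoms $\A$ is Kan, hence a test category.
Its Kan model structure is proper and has the following properties.
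\begin{enumerate}
\item The boundary inclusions generate the cofibrations, and the weak equivalences are the $\infty$-equivalences.
\item The atomic horns generate the acyclic cofibrations.
More precisely, choose one atomic horn of each object of positive dimension that is not of the form $\arr \otimes U$.
Then the chosen horns, together with the atomic horns of the cylinders, already generate them.
\item $\Sd\colon \psh \to \sSet$ is a left Quillen equivalence.
\item If $\A$ contains $\Delta$ or $\atom$, then restriction to that subcategory is a right Quillen equivalence.
\item If $\A$ is closed under Gray products, then the model structure is monoidal, and the derived Gray product is the product in the homotopy category.
\end{enumerate}
\end{thm}
\begin{proof}
Let $J$ consist of the chosen horns and the atomic horns of the cylinders in $\A$.
It contains both horns of $\arr = \arr \otimes \pt$, and at least one horn of each object of dimension $\geq 2$.
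The boundary of such an object is connected, so $J$ is ample.

Let $\Cy$ be the colimit-preserving extension of $U \mapsto \arr \otimes U$.
Let $e^\alpha$ be induced by the faces at $(0^\alpha, \top)$, and $\sigma$ by the projections.
For $K \subseteq U$ closed, the function $K \to \arr \times K$, $x \mapsto (1,x)$, is a right adjoint, so Lemma \ref{lem:closed} gives
\[
\Cy(U_K) \cong \colim_{x \in K}\; \arr \otimes U_x \cong (\arr \otimes U)_{\arr \times K}.
\]
Under this isomorphism, $e^\alpha$ is the inclusion determined by $\{0^\alpha\} \times K$.
Taking unions of closed subsets, we find that
\begin{itemize}
\item $e \pp \bd_U$ is the boundary inclusion of $\arr \otimes U$,
\item $e^\alpha \pp \bd_U$ is the atomic horn of $\arr \otimes U$ omitting $(0^{-\alpha}, \top)$,
\item if $\lambda$ is the atomic horn of $U$ omitting $x$, then $e \pp \lambda$ is the atomic horn of $\arr \otimes U$ omitting $(1,x)$.
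\end{itemize}
So $\Cy$ is a $J$-cylinder.
Theorem \ref{thm:criterion} and Corollary \ref{cor:test} give the opening claims and the first two points.
The remaining points are Proposition \ref{prop:sd}, Corollary \ref{cor:restriction} and Theorem \ref{thm:monoidal}.
\end{proof}

\begin{comm}
A presheaf is fibrant if and only if it has fillers for all atomic horns, and it then has fillers for all horns.
The shape categories of \cite{Had20} are $\atom_\bd$ and its full subcategories on ``convenient'' classes of atoms, which are categories of atoms.
For these, the fibrant objects are the Kan diagrammatic sets, so Theorem \ref{thm:atoms} provides the model structure asked for there.

For $\A = \atom$, every monomorphism is cellular \cite[Remark 2.9]{CH24a}.
The Kan and Cisinski model structures then coincide, and Theorem \ref{thm:atoms} contains the main theorem of \cite{CH24a}.
\end{comm}

\subsection{Sharpness}

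One might hope for a single model structure that combines monomorphisms and horns, as is the case for $\atom$.
This is impossible.

\begin{prop} \label{prop:monos}
Suppose that a shape category $\A$ has a morphism $q\colon V \to U$ which preserves $\top$ and has no section.
Then no model structure on $\psh$ has the monomorphisms as cofibrations and a set of horns as generating acyclic cofibrations.
This applies to $\atom_\downarrow$, $\atom_\bd$ and $\atom_0$.
\end{prop}
\begin{proof}
Call an inclusion of presheaves $A \subseteq B$ \emph{$q$-closed} if, for each $b \in B(U)$, the condition $bq \in A(V)$ implies $b \in A(U)$.
Boundary inclusions are $q$-closed, because $bq(\top) = b(\top)$.
The property is stable under pushouts, transfinite composition and retracts, so all cellular morphisms have it.
It is therefore enough to find a morphism that is not $q$-closed, but is an acyclic cofibration in every model structure whose cofibrations are the monomorphisms.

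Let $\Omega$ be the subobject classifier, with its disjoint points $0$ and $1$, and let $A \subseteq U$ be the image of $q$ in $\psh$.
Each projection $X \times \Omega \to X$ lifts against all monomorphisms, so in such a model structure $X \times \{0\} \incl X \times \Omega$ is an acyclic cofibration.
By a pushout and 2-out-of-3, so is
\[
(A \times \Omega) \cup (U \times \{0\}) \incl U \times \Omega.
\]
Since $q$ has no section, $\id_U \notin A(U)$, and the cell $(\id_U, 1)$ shows that this inclusion is not $q$-closed.

For the last claim, let $q$ be the map from the $2$-simplex to the $2$-globe that contracts the edge $01$.
An order-preserving section would send the two edges of the globe to $02$ and $12$.
It would send the initial vertex to an element of $\{0, 1, 01\}$ lying below both of these, and there is none.
\end{proof}

\noindent One might also hope to add the condition ``$\A$ is a test category'' to Theorem \ref{thm:criterion}, at least when $J$ is the set of all horns.

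\begin{prop} \label{prop:test}
There is a shape category which is a test category but is not Kan.
\end{prop}
\begin{proof}
Let $\Gamma$ be a non-trivial acyclic group, such as Higman's group \cite{DV73}.
Let $\A$ be the quotient of the category $\Delta \times \Gamma$ in which $(f,g)$ and $(f,g')$ are identified whenever $f$ is constant.
With the posets of faces of $\Delta$, this is a shape category, and $f \mapsto (f,1)$ is a morphism of shape categories $\Delta \to \A$ that is bijective on objects.
A presheaf on $\A$ is a simplicial set with an action of $\Gamma$ that fixes all vertices.
By \S\ref{dfn:morphism}, lifting properties against boundaries and horns can be checked on underlying simplicial sets.

We first compute $|X|$.
Let $X_{h\Gamma}$ be the homotopy orbit space, and let $TX$ be the homotopy pushout of
\[
X_0 \longleftarrow X_0 \times B\Gamma \longrightarrow X_{h\Gamma}.
\]
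So $TX$ is obtained from $X_{h\Gamma}$ by attaching one cone on $B\Gamma$ for each vertex.
The presheaf represented by $[n]$ is $\Delta^n \times \Gamma$ with each set $\{v\} \times \Gamma$ collapsed to a vertex.
Its homotopy orbit space is $\Delta^n$ with a copy of $B\Gamma$ attached at each vertex, so its image under $T$ is contractible.
The formula for $T$ extends to simplicial presheaves on $\A$, where it preserves objectwise weak equivalences and homotopy colimits.
Every presheaf is, objectwise, the homotopy colimit of its cells, so we obtain natural weak equivalences
\[
TX \longleftarrow \hocolim_{(U \to X) \in \A/X} TU \longrightarrow |X|.
\]

Let $X \to Y$ lift against all monomorphisms.
Its underlying simplicial map is an acyclic Kan fibration, so $X_{h\Gamma} \to Y_{h\Gamma}$ is a weak equivalence and $X_0 \to Y_0$ is surjective.
Thus $TX$ is equivalent, over $TY$, to $Y_{h\Gamma}$ with one cone attached for each vertex of $X$.
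Choosing one preimage of each vertex of $Y$ exhibits $TY$ as a subspace, to which the remaining cones are attached along null-homotopic maps.
Each of them adds a wedge summand $\Sigma B\Gamma$, which is contractible because $\Gamma$ is acyclic.
So $TX \to TY$ is a weak equivalence, and $\A$ is a test category by \ref{p:test}.

Now let $X$ be the nerve of $\Gamma$, with the action by conjugation.
It is a Kan complex with non-trivial fundamental group, so $X \to \pt$ lifts against all horns but is not in $r(I)$.
We have $X_{h\Gamma} \simeq B(\Gamma \rtimes \Gamma) \cong B(\Gamma \times \Gamma)$, and $TX$ is the mapping cone of the diagonal $B\Gamma \to B(\Gamma \times \Gamma)$.
This space is acyclic, and its fundamental group is the abelianisation of $\Gamma$, which is trivial.
Hence $X \to \pt$ is an $\infty$-equivalence, and condition (c) of Theorem \ref{thm:criterion} fails for every $J$.
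\end{proof}

\subsection{The cartesian product}

In $\atom_0$, the Gray product is the categorical product.
By Theorem \ref{thm:atoms}, $\atom_0$ is therefore a strict test category, and its Kan model structure is monoidal for the cartesian product.
We now show that both statements fail for $\atom$.
As for the cube category without connections \cite{Mal09}, a diagonal cell is responsible.

In this subsection all maps are cartesian.
We use the following facts from \cite[Corollary 1.13, Proposition 1.17]{CH24a}: a surjective map between atoms of equal dimension is an identity; every surjective map has a section; and two parallel surjective maps with the same sections are equal.
Fix a $2$-dimensional atom $P$ with at least five vertices, for example the one with four input edges and one output edge.

\begin{lem} \label{lem:pentagon}
If two maps $f, g\colon W \to P$ in $\atom$ have a common section, then $f = g$.
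\end{lem}
\begin{proof}
We use induction on $n \eqdef \dim W \geq 2$.
If $n = 2$, both maps are the identity.
In general, by symmetry, it suffices to show that every section $t$ of $f$ is a section of $g$.

Suppose $n = 3$.
Let $v$ be a vertex of $P$ and $d$ an edge above it, and let $\tilde v, \tilde d$ be their cartesian lifts along $g$ below the greatest element of $W$.
Then $\tilde v < \tilde d < \top$, so $\dim \tilde v \le 1$.
Since $g^{-1}(v) \subseteq \clset{\tilde v}$, at most two vertices of $W$ are sent to $v$.
As $t$ is injective and $P$ has at least five vertices, the image of $gt$ contains at least three vertices.
This image is the closure of a single element, so it is all of $P$, and $gt$ is the identity.

Suppose $n \geq 4$, and let $T \eqdef \{x \in \bd W \mid f(x) = \top\}$.
By finality, each of the posets $T \cap \bd^\alpha_{n-1} W$ is connected.
The two meet, because $\bd^-_2 W$ lies in both $\bd^-_{n-1}W$ and $\bd^+_{n-1}W$, and $f(\bd^-_2 W) = P$.
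So $T$ is connected.

Let $T' \subseteq T$ be the set of those $x$ such that $f$ and $g$ agree on $\clset{x}$.
It is closed downwards in $T$, and it contains the image of $\top$ under the common section.
Suppose $x \in T'$ and $x \le x' \in T$.
The restriction of $f$ to $\clset{x}$ is surjective, and any of its sections gives a common section of the restrictions of $f$ and $g$ to $\clset{x'}$.
By the inductive hypothesis, $x' \in T'$.
It follows that $T' = T$.
In particular $t(\top) \in T'$, so $gt = ft = \id$.
\end{proof}

\begin{prop} \label{prop:notstrict}
For the product of presheaves on $\atom$, the space $|P \times P|$ has $S^2$ as a wedge summand up to homotopy.
Consequently, $\atom$ is not a strict test category, $P \times P$ is not weakly equivalent to $P \otimes P$, and the model structure is not monoidal for the cartesian product.
\end{prop}
\begin{proof}
The cells $(f,g)$ of $P \times P$ such that $f$ and $g$ have no common section form a subpresheaf $X$.
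By Lemma \ref{lem:pentagon}, every other cell is in the image of the diagonal $\delta\colon P \incl P \times P$.
A map to $P$ has a section exactly when it is surjective, so $\delta^{-1}(X) = \bd P$.
Therefore
\[
P \times P \cong X \amalg_{\bd P} P.
\]
Since $|\bd P| \simeq S^1$ and $|P|$ is contractible, it suffices to show that $|\bd P| \to |X|$ is null-homotopic.

The two projections $P \otimes P \to P$ are distinct, so by Lemma \ref{lem:pentagon} they define a cell $P \otimes P \to X$.
For each edge $d$ of $P$, from $a$ to $b$, the edges $(d,a)$ and $(b,d)$ of $P \otimes P$ form a path from $(a,a)$ to $(b,b)$.
Let $R$ be obtained from $P \otimes P$ by attaching a $2$-simplex along each of these paths, seen as an inner horn.
Then $|R|$ is contractible.

For each $d$, the two codegeneracies from the $2$-simplex to $\clset{d}$ define a cell of $X$.
In the appropriate order, its inner horn is the image of the path above, and its third edge is $\delta(d)$.
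These cells extend $P \otimes P \to X$ to a morphism $R \to X$.
The third edges define a morphism $\bd P \to R$, through which $\delta\colon \bd P \to X$ factors.
This proves that $|P \times P| \simeq |X| \vee S^2$.

The first two consequences follow from \ref{p:test} and the fact that $P \otimes P$ is representable.
For the third, all objects are cofibrant, so in a cartesian monoidal model structure $P \times -$ would preserve the weak equivalence $P \to \pt$.
\end{proof}

\begin{comm}
The proof of \cite[Proposition 3.26]{CH24a} assumes that every presheaf $X$ has the homotopy type of its restriction $X_\Delta$ to simplices.
The Quillen equivalence gives this only for fibrant $X$, and it is false in general.
Indeed, $P$ is not a face of any simplex, so no simplex has a surjective cartesian map to $P$, and $P_\Delta = (\bd P)_\Delta$.

Lemma \ref{lem:pentagon} depends on the maps being cartesian.
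We do not know whether the test categories $\atom_\downarrow$ and $\atom_\bd$ are strict.
\end{comm}

\end{document}
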